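\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathbb{H}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Act}{\mathcal{L}}
\newcommand{\OF}{\Omega F}
\newcommand{\LM}{\Lambda(M)}
\newcommand{\LT}{\Lambda(TM)}
\newcommand{\LC}{\Lambda(T^*M)}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Viterbo's Theorem Without Perturbing Cycles]{Semi-Infinite Bordism: Viterbo's Theorem Without Perturbing Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipyanskiy used semi-infinite cycles to define the Floer bordism of a cotangent bundle, and identified it with the oriented bordism of the free loop space. We give a shorter proof, with gradings and orientations, in which no cycle is perturbed. His compactness axioms are equivalent to a boundedness condition together with an inequality between two asymptotic radii. Both survive when a cycle is pulled back along the fibrewise contraction onto a generic section, and this gives surjectivity. Intersecting with such a section gives injectivity.
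\end{abstract}

\maketitle

\section{Introduction}

Floer homology was introduced as a Morse theory for functionals whose critical points have infinite index and infinite coindex \cite{Floer}. Soon afterwards, Atiyah proposed regarding it as a theory of cycles that occupy half of the directions in an infinite dimensional manifold \cite{Atiyah}. To turn this into a definition one needs a substitute for compactness. Lipyanskiy \cite{Lip}, building on unpublished ideas of Mrowka and Ozsv\'ath, supplied one: along a cycle, the action functional must behave under weak limits like minus the square of a Hilbert norm. The resulting bordism groups are denoted by $\OF_*$.

The basic test for such a theory is the cotangent bundle of a closed manifold $M$. Write $\LM$ for the free loop space. For the usual Floer homology, the answer was found by Viterbo \cite{Vit}; see \cite{SW,AS} for other proofs and \cite{Abo} for integer coefficients.

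\begin{theorem}
With $\mathbb{Z}/2$ coefficients, $HF_*(T^*M)\cong H_*(\LM)$.
\end{theorem}

Our subject is the counterpart for semi-infinite cycles, which is the main theorem of \cite{Lip}. The projection $\pi:\LC\to\LM$ is a Hilbert bundle. Pulling it back along a map $\alpha:A\to\LM$ from a closed oriented manifold gives a map $\pi^*\alpha$ into $\LC$.

\begin{theorem}[Lipyanskiy]\label{main}
For every $n\in\mathbb{Z}$, the map
$$\pi^*:\Omega_n(\LM)\to\OF_n(\LC)$$
is an isomorphism.
\end{theorem}

The proof in \cite{Lip}, the only one we know of, constructs an inverse by intersecting with the zero section. For this, cycles have to be moved into general position. One builds perturbations with cutoff functions in charts, checks that they respect each axiom, assembles them into families over cubes, shrinks the cubes by a compactness argument, and shows that the result is independent of the choices. A rescaling of the fibres, for which the axioms are checked again, then completes the proof.

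We remove this perturbation theory. After a Legendre transform, a cycle is a map $p\mapsto(\gamma(p),v(p))$, where $\gamma(p)$ is a loop and $v(p)$ a vector field along it, and the action is $\frac12\|\gamma'\|^2-\frac12\|v\|^2$. The fibres of $\pi$ all lie in one Hilbert space. Projecting a fixed vector $c$ to them gives a global section $s$, which is transverse to the cycle for generic $c$. Translating the cycle by $s$ can destroy the axioms, so we leave it in place and consider the equation
$$v(p)=(1-t)\,s(\gamma(p))+t\,w,\qquad 0\le t\le1.$$
Its solutions $(\gamma(p),w)$ form the given cycle at $t=1$ and a pullback at $t=0$. They satisfy the compactness axioms for two reasons: $\|v\|^2\le\|c\|^2+\|w\|^2$ by convexity, and a sequence of $w$'s is at least as far from converging as the corresponding sequence of $v$'s. Lemma \ref{criterion} shows that nothing more has to be checked. Thus $\pi^*$ is onto. It is injective because a pullback is transverse to every section and meets it in the manifold one started with.

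The definitions, the use of an intersection to recover $\alpha$, and the case $c=0$ of the bordism above are taken from \cite{Lip}. Our contribution is to centre that bordism at a generic section, and to replace the repeated verification of the axioms by Lemma \ref{criterion}. We use no lemma of \cite{Lip}. Besides standard facts about loop spaces and determinant lines, the only result we quote is Smale's form of Sard's theorem \cite{Smale}, where \cite{Lip} uses the finite dimensional form.

The asymptotic radius comes from metric fixed point theory \cite{Opial,Edel}, and the inequality in Lemma \ref{criterion} is a relative of the condensing condition of \cite{Sad,BCF}. Semi-infinite cycles are developed further in \cite{Lip2,Suw}. In particular, \cite{Lip2} applies Smale's theorem to cycles of loops in $\mathbb{C}^n$, which are there perturbed by damped translations. Viterbo's theorem has also been lifted to spectra \cite{Cohen,Blakey}; those results concern invariants built from Floer trajectories rather than the groups $\OF_*$.

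\section{Ordinary Bordism of the Loop Space}

Manifolds are smooth, separable and metrizable, are modelled on Hilbert spaces, and may have boundary. Fix a closed Riemannian manifold $M$ of positive dimension, not necessarily orientable, and a smooth embedding $M\subset\R^N$. Let $\LM$ be the Hilbert manifold of $L^2_1$ maps $\R/\mathbb{Z}\to M$; see \cite{Kl}.

\begin{definition}
The group $\Omega_n(\LM)$ consists of smooth maps from closed oriented $n$-manifolds to $\LM$, added by disjoint union. Two maps $\alpha_1,\alpha_2$ are identified when
\begin{equation}\label{relation}
\alpha_1\sqcup\partial\beta_1\cong\alpha_2\sqcup\partial\beta_2
\end{equation}
for some maps $\beta_1,\beta_2$ from compact oriented $(n+1)$-manifolds. Here $\cong$ denotes an orientation preserving diffeomorphism commuting with the maps.
\end{definition}

In infinite dimensions, what one orients is the determinant line bundle
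$$\det F=\Lambda^{\max}\ker F\otimes(\Lambda^{\max}\operatorname{coker}F)^*$$
of a family $F$ of Fredholm operators; see \cite{KM}. An orientation is carried along any homotopy of such families. If the domain of $F$ is $\R\oplus E$, then $\det F\cong\det(F|_E)$: deform $F$ linearly until it vanishes on $\R$, and list $\R$ first in the kernel. Taking $\R$ to be an outward normal defines boundary orientations. This rule commutes with homotopies, and when $F|_E$ is onto it is the usual boundary rule for the kernels.

\section{Axioms for Semi-Infinite Cycles}

We recall the definitions of \cite{Lip} in the case we need, where the polarization is a global splitting. A \textbf{Floer space} is a Hilbert manifold $\B$ with a continuous function $\Act:\B\to\R$, a coarser topology called weak, and a splitting $T\B=T^+\B\oplus T^-\B$ with projections $\pi^\pm$. We write $\wto$ for weak convergence.

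\begin{definition}
A \textbf{cycle} is a smooth map $\sigma:P\to\B$, possibly with $\partial P\ne\emptyset$, that has the following properties.

\smallskip\noindent
Axiom 1. The function $\Act\circ\sigma$ has an upper bound, and $\sigma(p_i)\wto z$ implies $\liminf\Act(\sigma(p_i))\le\Act(z)$.

\smallskip\noindent
Axiom 2. Whenever $\Act(\sigma(p_i))$ is bounded, some subsequence of $\sigma(p_i)$ converges weakly.

\smallskip\noindent
Axiom 3. Whenever $\sigma(p_i)\wto z$ and $\Act(\sigma(p_i))\to\Act(z)$, some subsequence of $p_i$ converges in $P$.

\smallskip\noindent
Axiom 4. At every point, $\pi^+D\sigma$ is compact and $\pi^-D\sigma$ is Fredholm.
\end{definition}

The \textbf{index} of $\sigma$ is that of $\pi^-D\sigma$, and an \textbf{orientation} of $\sigma$ is one of $\det(\pi^-D\sigma)$. The restriction $\partial\sigma$ to $\partial P$ is a cycle of index one less. We write $-\sigma$ for $\sigma$ with the opposite orientation.

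\begin{definition}
$\OF_n(\B)$ consists of the oriented cycles of index $n$ without boundary, added by disjoint union, modulo the relation \eqref{relation} in which $\beta_1,\beta_2$ are now oriented cycles of index $n+1$.
\end{definition}

\section{Cycles in the Tangent and Cotangent Bundles}

\subsection{The Floer Spaces}
Let $\pi:\LT\to\LM$ be the Hilbert bundle whose fibre $V_\gamma$ consists of the $L^2$ vector fields along $\gamma$. Its weak topology is inherited from that of $L^2_1(S^1,\R^N)\times L^2(S^1,\R^N)$, and its functional is
$$\Act(\gamma,v)=\tfrac12\|\gamma'\|^2-\tfrac12\|v\|^2,$$
with $L^2$ norms taken in the metric of $M$. The Levi-Civita connection induces a connection $\nabla$ on this bundle; $T^+$ is horizontal and $T^-$ is vertical. We write a map $\sigma:P\to\LT$ as a pair $(\gamma,v)$, where $\gamma:P\to\LM$ and $v$ is a section of $\gamma^*\LT$. Axiom 4 then says that $D\gamma$ is compact and $\nabla v$ is Fredholm. A prime always denotes the velocity of a loop.

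The Floer space $\LC$ is defined in \cite{Lip} by transporting all of this structure along the Legendre transform $(\gamma,v)\mapsto(\gamma,v+\gamma')$, with $TM$ and $T^*M$ identified by the metric. This diffeomorphism commutes with $\pi$, so it carries pullbacks to pullbacks. It therefore suffices to prove Theorem \ref{main} for $\LT$.

Choose a fibrewise isometric bundle map $TM\to M\times\R^k$, for instance the isometric factor in the polar decomposition of $TM\subset M\times\R^N$. Through it we regard every $V_\gamma$ as a subspace of
$$\Hi=L^2(S^1,\R^k).$$
The orthogonal projection $\Pi_\gamma:\Hi\to V_\gamma$ is multiplication by a smooth matrix valued function on $M$, evaluated along $\gamma$. It depends smoothly on $\gamma$, and $\LT$ is a closed subbundle of $\LM\times\Hi$.

Call a sequence $(\gamma_i,v_i)$ \textbf{bounded} if $\gamma_i'$ and $v_i$ are bounded in $\Hi$. The inclusion $L^2_1\subset C^0$ is compact, and multiplication by uniformly convergent matrix functions preserves both weak and strong $L^2$ convergence. This gives the following facts.
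\begin{itemize}
\item[(W1)] Weakly convergent sequences in $\LT$ are bounded, and bounded sequences have weakly convergent subsequences.
\item[(W2)] If $(\gamma_i,v_i)\wto(\gamma,v)$, then $\gamma_i'\wto\gamma'$ and $v_i\wto v$ in $\Hi$, and $\Pi_{\gamma_i}\to\Pi_\gamma$ in operator norm. The convergence is strong exactly when $\gamma_i'$ and $v_i$ converge in norm.
\end{itemize}

\subsection{Reformulation of the Axioms}
The \textbf{asymptotic radius} of a bounded sequence $x_i$ in $\Hi$ is
$$r(x_i)=\inf_{y\in\Hi}\ \limsup_{i\to\infty}\|x_i-y\|.$$
It vanishes exactly when the sequence is Cauchy, that is, norm convergent. It is homogeneous, and is unchanged by adding a norm convergent sequence. Hence
\begin{equation}\label{scale}
r(t_ix_i+y_i)=t\,r(x_i)\quad\text{if $t_i\to t\ge0$ and $y_i$ converges in norm.}
\end{equation}
If $x_i\wto x$ and $\|x_i\|$ converges, then expanding the square gives
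$$\lim\|x_i-y\|^2=\lim\|x_i\|^2-\|x\|^2+\|x-y\|^2,$$
so in that case
\begin{equation}\label{defect}
r(x_i)^2=\lim\|x_i\|^2-\|x\|^2.
\end{equation}

Given $\sigma=(\gamma,v):P\to\LT$ and a sequence $p_i$ in $P$, put $(\gamma_i,v_i)=\sigma(p_i)$. We call $p_i$ \textbf{bounded} if its image is, and \textbf{escaping} if it has no convergent subsequence in $P$.

\begin{lemma}\label{criterion}
A continuous map $\sigma:P\to\LT$ satisfies Axioms 1--3 if and only if both of the following hold.
\begin{itemize}
\item[(a)] Every sequence along which $\Act\circ\sigma$ is bounded below is bounded.
\item[(b)] Every bounded escaping sequence has a subsequence along which $r(\gamma_i')<r(v_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Act$ is bounded on bounded sequences, (a) gives the upper bound in Axiom 1. By (W1), it also gives Axiom 2. Conversely, assume that upper bound and Axiom 2. If $\Act\circ\sigma$ is bounded below along a sequence, then by (W1) each of its subsequences has a bounded subsequence, and (a) follows.

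It remains to compare (b) with the rest of the axioms. Call $p_i$ \emph{tame} if $\sigma(p_i)$ has a weak limit $z$ and both $\|\gamma_i'\|$ and $\|v_i\|$ converge. Every bounded sequence has a tame subsequence. For a tame sequence, (W2) and \eqref{defect} give
$$\delta:=\Act(z)-\lim\Act(\sigma(p_i))=\tfrac12\bigl(r(v_i)^2-r(\gamma_i')^2\bigr),$$
and $\delta$ is unchanged on passing to a subsequence. The second part of Axiom 1 is equivalent to $\delta\ge0$ for all tame sequences. Axiom 3 is equivalent to $\delta\ne0$ for the escaping ones. A tame sequence that does not escape has $\delta=0$ by continuity. So the two requirements together say that $\delta>0$ for every tame escaping sequence, and this is equivalent to (b).
\end{proof}

\subsection{Generic Sections}
Each $c\in\Hi$ determines a smooth section
$$s_c(\gamma)=\Pi_\gamma c$$
of $\LT$, with $\|s_c\|\le\|c\|$. For a cycle $\sigma=(\gamma,v)$, put $u_c=v-s_c\circ\gamma$ and let $Z_c\subset P$ be its zero set. Since $D\gamma$ is compact,
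\begin{equation}\label{path}
\nabla v-\lambda\,\nabla s_c\circ D\gamma,\qquad0\le\lambda\le1,
\end{equation}
is a homotopy of Fredholm families from $\nabla v$ to $\nabla u_c$. We call $c$ \textbf{regular} for $\sigma$ if $u_c$ and $u_c|_{\partial P}$ are transverse to zero. We write $Z_c(\sigma)$ for the map $\gamma|_{Z_c}:Z_c\to\LM$.

The Sard--Smale theorem \cite{Smale} states that the regular values of a smooth Fredholm map between second countable Banach manifolds without boundary form a residual set.

\begin{lemma}\label{slice}
Let $\sigma$ be an oriented cycle of index $n$. The regular vectors $c$ form a residual subset of $\Hi$. For each of them, $Z_c$ is a compact oriented $n$-manifold (empty if $n<0$), and $\partial Z_c(\sigma)=Z_c(\partial\sigma)$.
\end{lemma}

\begin{proof}
For the first claim we treat the interior and the boundary of $P$ separately, so assume $\partial P=\emptyset$. Let $U=\{(p,c):u_c(p)=0\}\subset P\times\Hi$. The linearization of this equation,
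$$(\xi,h)\mapsto\nabla_\xi u_c-\Pi_{\gamma(p)}h,$$
is onto $V_{\gamma(p)}$, so $U$ is a manifold. The differential of the projection $U\to\Hi$ has kernel $\ker\nabla u_c$ and image $\Pi_{\gamma(p)}^{-1}(\im\nabla u_c)$. The projection is thus Fredholm, and its regular values are the regular vectors. Now apply the Sard--Smale theorem.

For regular $c$, the implicit function theorem makes $Z_c$ an $n$-manifold with boundary $Z_c\cap\partial P$ and tangent bundle $\ker\nabla u_c$. The homotopy \eqref{path} orients it, compatibly with boundaries.

On $Z_c$ we have $\Act\circ\sigma\ge-\frac12\|c\|^2$, so any sequence in $Z_c$ is bounded by (a). By (W1) and (W2), it has a subsequence along which $v_i=\Pi_{\gamma_i}c$ converges in norm. Then $r(v_i)=0$ along all further subsequences, so by (b) this subsequence does not escape. Since $Z_c$ is closed in $P$, it is compact.
\end{proof}

\section{Proof of the Isomorphism}

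Let $\alpha:A\to\LM$ be a smooth map from a compact oriented $n$-manifold, possibly with boundary. Its pullback $\pi^*\alpha$ is the map $(a,v)\mapsto(\alpha(a),v)$, defined on the total space of $\alpha^*\LT$.

\begin{lemma}\label{pullback}
The map $\pi^*\alpha$ is an oriented cycle of index $n$, with boundary $\pi^*(\partial\alpha)$. Every $c\in\Hi$ is regular for it, and $Z_c(\pi^*\alpha)\cong\alpha$.
\end{lemma}

\begin{proof}
Condition (a) holds because $\|\alpha(a)'\|$ is bounded on $A$. Given a bounded escaping sequence $(a_i,v_i)$, pass to a subsequence along which $a_i$ converges. Then $v_i$ does not converge in norm, so $r(\gamma_i')=0<r(v_i)$. This is (b).

The connection splits a tangent vector as $(\xi,\eta)\in T_aA\oplus V_{\alpha(a)}$. The horizontal derivative $D\alpha(\xi)$ has finite rank. The vertical derivative is $\eta$, which is onto with kernel $T_aA$. This gives Axiom 4, the index, and an orientation compatible with boundaries.

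Finally, $Z_c$ is the graph of $s_c\circ\alpha$. The operators \eqref{path} are
$$(\xi,\eta)\mapsto\eta-\lambda\,\nabla s_c(D\alpha(\xi)).$$
Each is onto, also when restricted to the boundary, and its kernel projects isomorphically to $T_aA$. So $c$ is regular and $Z_c\to A$ preserves orientation.
\end{proof}

In particular, $\pi^*$ respects the relation \eqref{relation} and defines a homomorphism $\Omega_n(\LM)\to\OF_n(\LT)$.

Now let $\sigma=(\gamma,v):P\to\LT$ be an oriented cycle of index $n$ without boundary. Fix a regular $c$ and put $s=s_c\circ\gamma$.

\begin{definition}
Let $W$ be the set of triples $(t,p,w)$, with $t\in[0,1]$, $p\in P$ and $w\in V_{\gamma(p)}$, such that
\begin{equation}\label{W}
v(p)=(1-t)\,s(p)+t\,w.
\end{equation}
Define $\Sigma:W\to\LT$ by $\Sigma(t,p,w)=(\gamma(p),w)$.
\end{definition}

\begin{lemma}\label{bordism}
The map $\Sigma$ is a cycle of index $n+1$. It can be oriented so that $\partial\Sigma\cong\sigma\sqcup-\pi^*\alpha$, where $\alpha$ is $\gamma|_{Z_c}$ with a suitable orientation of $Z_c$.
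\end{lemma}

\begin{proof}
\emph{Smoothness.} Use the connection to write a variation of $(t,p,w)$ as $(\tau,\xi,\eta)\in X=\R\oplus T_pP\oplus V_{\gamma(p)}$. The linearization of \eqref{W} is
$$G(\tau,\xi,\eta)=K(\tau,\xi)-t\eta,\qquad K(\tau,\xi)=\nabla_\xi v-(1-t)\nabla_\xi s+\tau(s-w).$$
It is onto even on the subspace $\tau=0$. For $t>0$ this is due to the term $t\eta$, and for $t=0$ to the regularity of $c$. So $W$ is a manifold with tangent bundle $\ker G$, and its boundary consists of the slices $t=1$ and $t=0$. On these slices, \eqref{W} reads $w=v(p)$ and $p\in Z_c$ respectively, so $\Sigma$ restricts to $\sigma$ and to $\pi^*(\gamma|_{Z_c})$.

\smallskip
\emph{Axioms 1--3.} We apply Lemma \ref{criterion}. By convexity, \eqref{W} gives $\|v\|^2\le\|c\|^2+\|w\|^2$, that is,
$$\Act(\gamma,v)\ge\Act(\gamma,w)-\tfrac12\|c\|^2.$$
Suppose $\Act\circ\Sigma$ is bounded below along $(t_i,p_i,w_i)$. Then $p_i$ is bounded, by (a) for $\sigma$. Hence $\gamma_i'$ is bounded, and so is $\|w_i\|^2=\|\gamma_i'\|^2-2\Act(\gamma_i,w_i)$. This proves (a) for $\Sigma$.

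Next let $(t_i,p_i,w_i)$ be bounded and escaping. As we have just seen, $p_i$ is bounded. By (W1) and (W2), we may assume that $t_i$ converges and that $s(p_i)$ converges in norm. Then \eqref{scale} and \eqref{W} give $r(v_i)\le r(w_i)$ along every subsequence. If $p_i$ escapes, (b) for $\sigma$ provides a subsequence with
$$r(\gamma_i')<r(v_i)\le r(w_i).$$
Otherwise, take a subsequence along which $p_i$ converges. Since $W$ is closed in $[0,1]\times P\times\Hi$, the $w_i$ cannot also converge in norm, so $r(\gamma_i')=0<r(w_i)$. This proves (b) for $\Sigma$.

\smallskip
\emph{Axiom 4.} The horizontal derivative of $\Sigma$ is $D\gamma(\xi)$, which is compact. The vertical derivative $\pi^-D\Sigma$ is the restriction of $\eta$ to $\ker G$. The operator
$$(G,\eta):X\to V_{\gamma(p)}\oplus V_{\gamma(p)}$$
is block triangular in two ways. For $X=(\R\oplus T_pP)\oplus V_{\gamma(p)}$, its diagonal blocks are $K$ and the identity. For $X=(\ker G)^\perp\oplus\ker G$, in any bundle metric, they are an isomorphism and $\pi^-D\Sigma$. In each case an invertible shear removes the off-diagonal block. Moreover, $K|_{T_pP}$ is one of the Fredholm operators \eqref{path}. Therefore $\pi^-D\Sigma$ is Fredholm of index $n+1$, and as line bundles on $W$,
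$$\det(\pi^-D\Sigma)\cong\det K\cong\rho^*\det(\nabla v),\qquad\text{where }\rho(t,p,w)=p.$$

\smallskip
\emph{Orientation.} The last formula shows that $\Sigma$ is orientable. Any orientation of $\Sigma$ induces, on the slice $t=1$, the given orientation of $\sigma$ times a locally constant function $\epsilon:P\to\{\pm1\}$. Multiplying the orientation of $\Sigma$ by $\epsilon\circ\rho$ removes this sign. The slice $t=0$ is a vector bundle over $Z_c$, so it has the same components as $Z_c$. Its induced orientation is therefore that of $-\pi^*\alpha$ for some orientation of $Z_c$.
\end{proof}

We can now prove Theorem \ref{main}, in the form to which it was reduced in Section 4.1.

\begin{theorem}
For every $n$, the homomorphism $\pi^*:\Omega_n(\LM)\to\OF_n(\LT)$ is bijective.
\end{theorem}

\begin{proof}
Given $\sigma$, choose a regular $c$ and take $\Sigma$ and $\alpha$ as in Lemma \ref{bordism}. The domain of $\alpha$ is a closed $n$-manifold by Lemma \ref{slice}. If $\beta$ is the cylinder on $\alpha$, then
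$$\sigma\sqcup\partial(\pi^*\beta)\cong\pi^*\alpha\sqcup\partial\Sigma.$$
So $\pi^*$ is surjective.

Suppose that $\pi^*\alpha_1\sqcup\partial\sigma_1\cong\pi^*\alpha_2\sqcup\partial\sigma_2$. Two residual subsets of $\Hi$ intersect, so some $c$ is regular for both $\sigma_1$ and $\sigma_2$. Apply $Z_c$ to both sides. Lemmas \ref{slice} and \ref{pullback} give
$$\alpha_1\sqcup\partial Z_c(\sigma_1)\cong\alpha_2\sqcup\partial Z_c(\sigma_2).$$
So $\pi^*$ is injective.
\end{proof}

\noindent\textbf{Remark.} One cannot reduce to $c=0$ by replacing $v$ with $v-s$. Take $M=\R/\mathbb{Z}$ and $k=1$, so that $s_c=c$, and let $c$ be a unit vector of mean zero. For $p\in P=\Hi$, put $x=\langle p,c\rangle$ and $v(p)=p$, and let $\gamma(p)$ be the loop starting at $0$ with velocity $(1+x^2-\log(1+x^2))^{1/2}c$. Then
$$2\Act(\gamma,v)=1-\log(1+x^2)-\|p-xc\|^2.$$
Since $\gamma$ depends only on $x$, Axiom 4 and the conditions of Lemma \ref{criterion} hold, so $(\gamma,v)$ is a cycle. But $\Act(\gamma,v-c)=\Act(\gamma,v)+x-\frac12$ has no upper bound.

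\section{The Cobordism Version}

The proof of Theorem \ref{main} is complete. We close by noting that Lemma \ref{criterion} also gives a quick proof of the companion statement in \cite[Section 6]{Lip}, which is interpreted there as a Thom isomorphism. The homotopy we use is the one in that paper.

Let $\OF^*(\LT)$ be defined using \textbf{reversed cycles}, for which $\Act$ is replaced by $-\Act$ and $T^\pm$ by $T^\mp$. Let $\Omega^*(\LM)$ be defined, in the manner of Quillen \cite{Quillen}, using proper oriented Fredholm maps to $\LM$. In both cases the relation is \eqref{relation}, and the index and orientation are those of $D\gamma$.

\begin{theorem}
The zero section induces an isomorphism $\Omega^*(\LM)\to\OF^*(\LT)$.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{criterion} is symmetric in $\gamma'$ and $v$. For reversed cycles, condition (a) therefore concerns sequences along which $\Act$ is bounded above, and the inequality in (b) becomes $r(v_i)<r(\gamma_i')$. When $v=0$, (a) is automatic. By (W1) and (W2), (b) then says that no escaping sequence has strongly convergent image, which means that $\gamma$ is proper. So the reversed cycles in the zero section are exactly the proper Fredholm maps.

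Let $(\gamma,v)$ be any reversed cycle, with domain $Q$, and consider $(t,q)\mapsto(\gamma(q),tv(q))$ on $[0,1]\times Q$. Since $\Act(\gamma,v)\le\Act(\gamma,tv)$, an upper bound for $\Act$ along $(t_i,q_i)$ makes $q_i$ bounded, which gives (a). If $(t_i,q_i)$ also escapes, so does $q_i$, and some subsequence with $t_i$ convergent has $r(t_iv_i)\le r(v_i)<r(\gamma_i')$. This gives (b). The horizontal derivative $D\gamma$ is Fredholm, and the vertical derivative $t\nabla v+v\,dt$ is compact.

Restricting to $t=0$ shows that $(\gamma,v)\mapsto\gamma$ takes reversed cycles, with or without boundary, to proper Fredholm maps. It thus induces a left inverse of the map in the theorem. When $\partial Q=\emptyset$, the homotopy is an oriented cobordism between $(\gamma,0)$ and $(\gamma,v)$, so this is also a right inverse.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Abbondandolo and M.~Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. 59 (2006), 254--316.

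\bibitem{Abo} M.~Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, arXiv:1312.3354.

\bibitem{Atiyah} M.~Atiyah, \emph{New invariants of 3- and 4-dimensional manifolds}, Proc. Sympos. Pure Math. 48, Amer. Math. Soc., 1988, 285--299.

\bibitem{BCF} P.~Benevieri, A.~Calamai and M.~Furi, \emph{A degree theory for a class of perturbed Fredholm maps II}, Fixed Point Theory Appl. 2006, Article 27154.

\bibitem{Blakey} K.~Blakey, \emph{Spectral Viterbo isomorphism: complex-oriented versus framed}, arXiv:2608.20289.

\bibitem{Cohen} R.~L. Cohen, \emph{The Floer homotopy type of the cotangent bundle}, Pure Appl. Math. Q. 6 (2010), 391--438.

\bibitem{Edel} M.~Edelstein, \emph{The construction of an asymptotic center with a fixed-point property}, Bull. Amer. Math. Soc. 78 (1972), 206--208.

\bibitem{Floer} A.~Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. 28 (1988), 513--547.

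\bibitem{Kl} W.~Klingenberg, \emph{Lectures on Closed Geodesics}, Springer, 1978.

\bibitem{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and Three-Manifolds}, Cambridge University Press, 2007.

\bibitem{Lip} M.~Lipyanskiy, \emph{Semi-infinite cycles in Floer theory: Viterbo's theorem}, arXiv:0911.3714.

\bibitem{Lip2} M.~Lipyanskiy, \emph{Geometric cycles in Floer theory}, arXiv:1409.1126.

\bibitem{Opial} Z.~Opial, \emph{Weak convergence of the sequence of successive approximations for nonexpansive mappings}, Bull. Amer. Math. Soc. 73 (1967), 591--597.

\bibitem{Quillen} D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971), 29--56.

\bibitem{Sad} B.~N. Sadovskii, \emph{A fixed-point principle}, Funct. Anal. Appl. 1 (1967), 151--153.

\bibitem{SW} D.~Salamon and J.~Weber, \emph{Floer homology and the heat flow}, Geom. Funct. Anal. 16 (2006), 1050--1138.

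\bibitem{Smale} S.~Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.

\bibitem{Suw} P.~Suwara, \emph{Semi-infinite homology of Floer spaces}, Ph.D. thesis, MIT, 2020.

\bibitem{Vit} C.~Viterbo, \emph{Functors and computations in Floer homology with applications, Part II}, preprint.

\end{thebibliography}

\end{document}
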